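# Absence of Observable Chaos in Analytic Fractional Difference Equations of Complex Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fractional maps of complex order $\alpha$, $\operatorname{Re}\alpha>0$, in any dimension. Joshi, Gade and Bhalekar observed in simulations of five analytic maps that chaos disappears when the order or the initial condition becomes complex. We prove a quantitative theorem of this kind for every holomorphic map and every order. The initial conditions whose orbits stay in a given compact set up to time $t$, and amplify a perturbation by a factor $e^u$, have volume at most $Ce^{-cu^2/t}$. Along almost every bounded orbit the amplification is at most $e^{o(\sqrt t)}$, and for non-integer order the Lyapunov exponent is exactly zero. The same upper bounds hold for sensitivity to the order. An example at $\alpha=1$ shows that the rate $o(\sqrt t)$ is optimal for this class of systems. Chaotic orbits nevertheless exist at every order for every nonlinear polynomial in one variable, and smooth non-holomorphic maps can be chaotic on an open set at non-real order.

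> **Simulations of analytic fractional maps lose their chaotic attractors once the variables become complex. We show that holomorphy forces this, despite the long memory. Stretching nearby orbits apart creates holes through which orbits leave any bounded region, and a set of positive volume has room for only a limited number of holes. Chaos can survive, but only on a set that a randomly chosen complex initial condition misses.**

## I. Introduction

Derivatives of non-real order go back to Love [3], and fractional differences were developed by Miller and Ross [4]. The resulting fractional maps are simple models of dynamics with power-law memory [5]. Bhalekar, Gade and Joshi extended them to complex order and found stability conditions for linear equations [2].

The same authors then studied nonlinear maps of complex order [1]. Five of their examples are analytic:

a) the logistic map $\lambda x(1-x)$;

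b) the Gauss map $e^{-\nu x^2}+\beta$;

c) the cubic map $ax^3+(1-a)x$;

d) the Hénon map $(1+y-ax^2,\ bx)$;

e) the Duffing map $(y,\ -bx+ay-y^3)$.

For these maps they saw no chaos when the order or the initial condition was non-real, whereas the non-smooth Lozi, tent, circle and Bernoulli maps remained chaotic. They suggested that continuous and differentiable maps of complex order show no chaos for any initial condition. The evidence was numerical. Danca and Fečkan later studied Julia and Mandelbrot sets of real fractional order, also mainly numerically [6].

Montel's theorem rules out an *open* set of uniformly bounded orbits with positive Lyapunov exponent. This does not settle what a random initial condition does, since even quadratic Julia sets can have positive area [7]. The closest rigorous result we know concerns maps without memory. Levin, Przytycki and Shen proved that a point of the Julia set of a one-variable polynomial with positive upper exponent is not a Lebesgue density point of that set [8, Theorem 1.5].

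Our main result, Theorem 1, allows infinite memory, any dimension, and arbitrary holomorphic maps. It also gives a finite-time estimate and an optimal almost-everywhere rate. We know of no earlier rate of this kind, even for $\alpha=1$. Theorems 4 and 5 show that the suggestion of [1] needs two corrections: "any initial condition" must become "almost every", and "differentiable" must become "holomorphic".

The link between expansion and porosity appears in the work of Przytycki and Rohde [9]. We estimate porous sets with a Marcinkiewicz-type integral, following ideas of Jones and Makarov [10] and Koskela and Rohde [11]. The new step, Lemma 1, finds the holes directly among the initial data. It needs no inverse branches, critical points or invariant measures, so it remains available in the presence of memory.

## II. Definition of the fractional maps

Let $\Omega\subset\mathbb C^m$ be open, let $f:\Omega\to\mathbb C^m$, and put $g(x)=f(x)-x$. As in [1, 2], the fractional map of order $\alpha$ is

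$$x(t)=x(0)+\sum_{j=1}^{t}\frac{\Gamma(t-j+\alpha)}{\Gamma(\alpha)\Gamma(t-j+1)}\,g(x(j-1)).\tag{1}$$

We allow any $\alpha$ with $\operatorname{Re}\alpha>0$. For $\alpha=1$, Eq. (1) is ordinary iteration of $f$. An orbit is *bounded* if it is defined for all $t$ and stays in a compact subset of $\Omega$.

The kernel in (1) has generating function $(1-z)^{-\alpha}$. Write $(1-z)^\alpha=1-\sum_{j\ge1}a_jz^j$, so that $a_1=\alpha$ and $\sum_j a_j=1$. Multiplying the generating function of $x(t)-x(0)$ by $(1-z)^\alpha$ gives the equivalent form

$$x(t)=g(x(t-1))+\sum_{j=1}^{t}a_jx(t-j)+b_tx(0),\qquad b_t=\sum_{j>t}a_j.\tag{2}$$

Since $a_{j+1}/a_j=(j-\alpha)/(j+1)$, we have $|a_j|\le Cj^{-1-\operatorname{Re}\alpha}$, locally uniformly in $\alpha$. Hence $A=\sum_j|a_j|$ is finite and locally bounded, and

$$|x(t)|\le|g(x(t-1))|+A\max_{s<t}|x(s)|.\tag{3}$$

For non-integer $\alpha$ we also have

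$$|b_t|=\left|\frac{\Gamma(t+1-\alpha)}{\Gamma(1-\alpha)\,t!}\right|\sim\frac{t^{-\operatorname{Re}\alpha}}{|\Gamma(1-\alpha)|}.\tag{4}$$

To treat initial conditions and orders together, let $x(0)$ and $\alpha$ depend holomorphically on a parameter $p$ in an open set $U\subset\mathbb C^n$, and let $f$ be holomorphic on $U\times\Omega$. We call this a *holomorphic family*. The main cases are $p=x(0)$ and $p=\alpha$. Define

$$\Lambda_t(p)=\max_{s\le t}\|D_px(s)\|,\qquad \chi(p)=\limsup_{t\to\infty}\frac1t\log\|D_px(t)\|.$$

For $p=x(0)$, $\chi$ is the largest Lyapunov exponent. We call an orbit *chaotic* if it is bounded and this exponent is positive.

For compact sets $P\subset U$ and $L\subset\Omega$, put

$$K_t=\{p\in P:\ x(0),\dots,x(t)\in L\},\qquad K=\bigcap_tK_t .$$

The delayed Hénon model of [1] adds a term $bx(t-2)$ to (2) and includes $x(-1)$ in the data. This changes only the constants in (3). Theorem 1 and Corollary 2 hold for it with the same proofs.

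## III. Dynamics and Lyapunov exponents for fractional-order maps

We begin with the main result, proved in Appendix A.

**Theorem 1.** *For every holomorphic family and all compact $P$ and $L$ there are constants $C,c>0$ with the following properties.*

*(a) For all $t\ge1$ and $u\ge0$,*
$$\operatorname{vol}\{p\in K_t:\ \Lambda_t(p)\ge e^u\}\le Ce^{-cu^2/t}.$$

*(b) For almost every $p\in K$,*
$$\log^+\Lambda_t(p)=o(\sqrt t).$$

*(c) For $\chi_0>0$, the set $\{p\in K:\chi(p)\ge\chi_0\}$ is empty or has Hausdorff dimension at most $2n-c\chi_0^2$.*

Part (a) applies to runs of finite length. The data that stay in $L$ for $t$ steps and show a finite-time exponent of at least $\chi_0$ have volume at most $Ce^{-c\chi_0^2t}$. Thus even long chaotic transients are exponentially rare.

**Corollary 2.** *Let $f$ be holomorphic.*

*(i) Fix $\alpha$. For almost every $x(0)\in\Omega$, either the orbit is not bounded or $\log^+\|D_{x(0)}x(t)\|=o(\sqrt t)$. In the second case, the Lyapunov exponent is exactly zero if $\alpha$ is not an integer.*

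*(ii) Fix any $x(0)$, real or complex. For almost every $\alpha$ with $\operatorname{Re}\alpha>0$, either the orbit is not bounded or $\log^+|\partial x(t)/\partial\alpha|=o(\sqrt t)$.*

*Proof.* The upper bounds follow from Theorem 1(b) by exhausting $U$ and $\Omega$ with countably many compact sets.

It remains to exclude a negative exponent. Put $a=\operatorname{Re}\alpha$ and $Y(t)=D_{x(0)}x(t)$. By (2),

$$b_tI=Y(t)-Dg(x(t-1))Y(t-1)-\sum_{j=1}^ta_jY(t-j).$$

Suppose that the orbit is bounded and $\|Y(t)\|=o(t^{-a})$. The first two terms on the right, and the part of the sum with $j\le t/2$, are then $o(t^{-a})$. The rest is at most $Ct^{-1-a}\sum_{s<t/2}\|Y(s)\|=o(t^{-a})$. This contradicts (4), so $\chi\ge0$. ∎

The last step is a discrete version of a known obstruction to fast decay in fractional differential equations [12, Theorem 6].

Corollary 2(i) covers maps a)–e) at every parameter value and every order. In particular, a real chaotic attractor of real order cannot have a set of positive volume of complex initial conditions with chaotic orbits around it.

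The next result, proved in Appendix B, shows that no smaller rate holds throughout the class covered by Theorem 1.

**Theorem 3.** *Let $\eta(t)\to0$. There is a holomorphic map $f$ on an open subset of $\mathbb C^3$ with the following property at $\alpha=1$. On a set of initial conditions of positive volume, the orbits are bounded and*
$$\log\|D_{x(0)}x(t)\|\ge\eta(t)\sqrt t\quad\text{for infinitely many }t.$$

We now ask whether the exceptional null set can be empty. For nonlinear polynomials in one variable it never is (Appendix C).

**Theorem 4.** *Let $f$ be a polynomial in one variable of degree $d\ge2$, and let $\operatorname{Re}\alpha>0$. The initial conditions with bounded orbit and Lyapunov exponent at least $\log d$ form a set of Hausdorff dimension strictly between $0$ and $2$.*

So the logistic map has uncountably many chaotic orbits for every $\lambda\neq0$ and every complex order. This includes the parameters for which the bifurcation diagrams of [1] show only cycles.

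Finally, holomorphy cannot be weakened to smoothness, or even to real analyticity (Appendix D).

**Theorem 5.** *Let $|\alpha|\le1$ and $|1-\alpha|\le1/4$. There is a polynomial $f$ in $x$ and $\bar x$ for which every orbit of (1) starting in the annulus $1/3\le|x|\le5/3$ stays in it and has Lyapunov exponent at least $\log52$.*

This range contains the orders $0.8e^{ir\pi/2}$ with $0\le r\le0.1$, several of which are used in [1].

## IV. Results and Conclusions

For holomorphic fractional maps of any order and dimension, chaotic orbits have zero volume and long chaotic transients are exponentially rare. Almost every bounded orbit amplifies perturbations by at most $e^{o(\sqrt t)}$. This proves the observation of [1] on complex initial conditions, in the almost-everywhere sense and for all analytic maps. Theorems 4 and 5 show that neither "almost every" nor "holomorphic" can be dropped.

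Two questions remain open here. First, real initial conditions form a null set, so Corollary 2(i) says nothing about them at a fixed non-real order. For them we have proved only statement (ii), on sensitivity to the order. Second, our optimal example has $\alpha=1$ and a disconnected domain. A better rate may hold for polynomials or for non-integer orders.

## Appendix A: Proof of Theorem 1

Choose an open set $V_{-1}\supset P$ with compact closure in $U$. Choose $0<\rho_*\le1$ so that $B(p,\rho_*)\subset V_{-1}$ for all $p\in P$, and $\tau>0$ so that the closed $\tau$-neighborhood of $L$ lies in $\Omega$. Define

$$V_t=\{p\in V_{t-1}:\operatorname{dist}(x(t),L)<\tau\}.$$

By induction, (2) and (3), these sets are open and there is $M\ge1$, independent of $t$, such that

$$x(t)\text{ is holomorphic on }V_{t-1}\text{ and }|x(t)|\le M\text{ there}.\tag{A1}$$

Also, $K_t$ is a compact subset of $V_t$. Put $\kappa=\min(1,\tau/2M)$ and $\theta=\kappa/(1+\kappa)$.

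Restrict to a complex line $\ell$, identified isometrically with $\mathbb C$. A prime denotes the derivative along $\ell$, and $|\cdot|$ applied to a set denotes area. For $z\in K_t\cap\ell$ let

$$\rho_{-1}=\rho_*,\qquad\rho_s=\min\{\rho_*,\operatorname{dist}(z,\ell\setminus V_s)\}\quad(0\le s\le t).$$

These radii are positive and non-increasing. Cauchy's estimate gives

$$\max_{s\le t}|x'(s)|\le M/\rho_t\quad\text{at }z.\tag{A2}$$

For a compact set $E\subset\mathbb C$, write $\delta(y)=\operatorname{dist}(y,E)$. Call a radius $r$ *$\epsilon$-porous at $z\in E$* if the circle $|y-z|=r$ contains a point with $\delta(y)\ge2\epsilon r$. Let $\Pi_\epsilon(z;r_1,r_2)$ be the measure, with respect to $dr/r$, of the $\epsilon$-porous radii in $(r_1,r_2)$.

**Lemma 1.** *Let $z\in E\subset K_t\cap\ell$ with $E$ compact. For $0\le s\le t$ and every $\epsilon>0$, we have $\rho_s\ge\theta\rho_{s-1}$ and*

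$$\log\frac{\rho_{s-1}}{\rho_s}\le\frac3\kappa\Big(2\epsilon+\Pi_\epsilon(z;\rho_s,\rho_{s-1})\Big).\tag{A3}$$

*Proof.* We may assume $\Delta=\rho_{s-1}-\rho_s>0$. There is then a point $w\notin V_s$ with $|w-z|=\rho_s$. The disc $D(w,\Delta)$ lies in $V_{s-1}$, so the value of $x(s)$ at $w$ is at distance at least $\tau$ from $L$.

By (A1) and the Schwarz lemma, the values of $x(s)$ at $w$ and at $y\in D(w,\Delta)$ differ by at most $2M|y-w|/\Delta$. Hence $D(w,\kappa\Delta)$ misses $E$. Since $z\in E$, we get $\rho_s\ge\kappa\Delta$, which is the first claim.

Put $\beta=\kappa\Delta/(2\rho_s)\le1/2$. Then

$$\log(\rho_{s-1}/\rho_s)\le\Delta/\rho_s=2\beta/\kappa .$$

If $\beta<3\epsilon$, this proves (A3).

Otherwise take $\rho_s<r<(1+\beta)\rho_s$, and note that $r<\rho_{s-1}$. The point $y$ at distance $r$ from $z$ on the ray through $w$ lies within $\kappa\Delta/2$ of $w$. Therefore

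$$\delta(y)\ge\kappa\Delta/2=\beta\rho_s\ge\tfrac23\beta r\ge2\epsilon r .$$

All these radii are $\epsilon$-porous, so $\Pi_\epsilon(z;\rho_s,\rho_{s-1})\ge\log(1+\beta)\ge2\beta/3$. This again gives (A3). ∎

**Lemma 2.** *Let $E\subset\mathbb C$ be compact, let $0\le r_1<r_2\le1$, and put $Y=\{y\notin E:\epsilon r_1\le\delta(y)\le r_2\}$. There is an absolute constant $C_1$ such that, for $q=1$ and all $q\ge2$,*

$$\|\epsilon\,\Pi_\epsilon(\cdot\,;r_1,r_2)\|_{L^q(E)}\le C_1q\,|Y|^{1/q}.$$

*Proof.* Let $r$ be $\epsilon$-porous at $z$, and let $H\in[2\epsilon r,r]$ be the maximum of $\delta$ on the circle $|y-z|=r$. On the arc of length $H$ centered at a maximum point, $\epsilon r\le H/2\le\delta\le H$. The integral of $1/\delta$ over this arc is therefore at least $1$. Polar coordinates give

$$\epsilon\,\Pi_\epsilon(z;r_1,r_2)\le\int_YQ_y(z)\,dA(y),\qquad Q_y(z)=\frac{\epsilon\,\mathbf 1\{|z-y|\le\delta(y)/\epsilon\}}{\delta(y)\,|z-y|}.$$

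Each $Q_y$ is radially decreasing about $y$ and has integral $2\pi$. This proves the case $q=1$.

It also gives $\int Q_y\psi\,dA\le2\pi\mathcal M\psi(y)$ for $\psi\ge0$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. For $q\ge2$ and $q'=q/(q-1)$, the maximal theorem states that $\|\mathcal M\psi\|_{q'}\le Cq\|\psi\|_{q'}$ [13, Chapters I and III]. Thus

$$\int_E\epsilon\,\Pi_\epsilon\,\psi\,dA\le2\pi\int_Y\mathcal M\psi\,dA\le2\pi Cq\,|Y|^{1/q}\|\psi\|_{q'} .$$

Duality completes the proof. ∎

**Proof of (a).** Take $E=K_t\cap\ell$, $r_1=0$ and $r_2=1$. Both $|E|$ and $|Y|$ are at most $A_0=\pi(1+\operatorname{diam}P)^2$. Chebyshev's inequality with $q=\lambda/(eC_1)$ gives

$$|\{z\in E:\epsilon\,\Pi_\epsilon(z;0,1)\ge\lambda\}|\le e^2A_0\,e^{-\lambda/(eC_1)}.\tag{A4}$$

When this $q$ is less than $2$, (A4) is trivial.

Suppose that $\max_{s\le t}|x'(s)|\ge e^u/\sqrt n$ at $z$, where $u>u_0=2\log(\sqrt nM/\rho_*)$. By (A2) and the sum of (A3) over $s$,

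$$\frac u2\le\log\frac{\rho_*}{\rho_t}\le\frac3\kappa\Big(2\epsilon(t+1)+\Pi_\epsilon(z;0,1)\Big).$$

Choose $\epsilon=\kappa u/(24(t+1))$. Then $\Pi_\epsilon(z;0,1)\ge\kappa u/12$, so

$$\epsilon\,\Pi_\epsilon(z;0,1)\ge\frac{\kappa^2u^2}{288(t+1)} .$$

By (A4), such points $z$ have area at most $Ce^{-cu^2/t}$, uniformly in $\ell$.

If $\Lambda_t(p)\ge e^u$, then some coordinate derivative of some $x(s)$, $s\le t$, has norm at least $e^u/\sqrt n$. Fubini's theorem in each of the $n$ coordinate directions proves (a) for $u>u_0$. Increasing $C$ covers $u\le u_0$.

**Proof of (b).** Take $E=K\cap\ell$ and fix a rational $\eta\in(0,1)$. Put

$$\epsilon_j=\eta2^{-j},\qquad\Pi^{(j)}(z)=\Pi_{\epsilon_j}\big(z;e^{-2^j},e^{-2^{j-1}}\big).$$

Let $Y_j$ be the corresponding sets in Lemma 2. For large $j$ we have $\epsilon_je^{-2^j}>e^{-2^{j+1}}$, so $Y_j$ is disjoint from $Y_i$ for $i\ge j+2$. All these sets lie in one bounded set, and hence $\sum_j|Y_j|<\infty$. Lemma 2 with $q=1$ gives $\sum_j\epsilon_j\Pi^{(j)}(z)<\infty$ for almost every $z\in E$. At such a point, $\Pi^{(j)}(z)=o(2^j)$.

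The sequence $l_t=\log(1/\rho_t)$ is non-decreasing, with increments at most $\log(1/\theta)$. If it is bounded, (A2) gives the claim. Otherwise, for large $t$, choose $j$ with $2^j\le l_t<2^{j+1}$. Sum (A3) over those $s\le t$ for which $[l_{s-1},l_s]\subset[2^{j-1},2^j]$. This yields

$$2^{j-1}-2\log\frac1\theta\le\frac3\kappa\Big(2\eta2^{-j}(t+1)+\Pi^{(j)}(z)\Big).$$

For large $t$ it follows that $4^j\le24\eta(t+1)/\kappa$, and so $l_t^2\le96\eta(t+1)/\kappa$.

Letting $\eta\to0$ through the rationals gives $l_t=o(\sqrt t)$ almost everywhere on $E$. Now (A2) and Fubini's theorem in each coordinate direction prove (b).

**Proof of (c).** The first claim of Lemma 1, applied to all lines through $p\in K$, gives

$$B(p,\rho_*\theta^{t+1})\subset V_t.\tag{A5}$$

Put $r_t=\theta^{3t}$. By (A1) and Cauchy's estimates, $x(s)$ and $D_px(s)$ vary by $O(\theta^t)$ on $B(p,r_t)$, uniformly for $p\in K$ and $s\le t$.

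Let $S_t=\{p\in K:\|D_px(t)\|\ge2e^{\chi_0t/2}\}$, and apply (a) to compact neighborhoods of $P$ and $L$. For large $t$, the $r_t$-neighborhood of $S_t$ has volume at most $Ce^{-c\chi_0^2t/4}$. A maximal $2r_t$-separated subset of $S_t$ therefore gives a cover by at most $Cr_t^{-2n}e^{-c\chi_0^2t/4}$ balls of radius $2r_t$.

Every $p\in K$ with $\chi(p)\ge\chi_0$ belongs to infinitely many $S_t$. The series $\sum_tr_t^{-\sigma}e^{-c\chi_0^2t/4}$ converges when $12\sigma\log(1/\theta)<c\chi_0^2$. For such $\sigma\le2n$, these points have zero Hausdorff measure in dimension $2n-\sigma$. This proves (c) with a smaller $c$. ∎

## Appendix B: Proof of Theorem 3

The idea is to cut a rectangle along a strip of width about $\epsilon$, using about $1/\epsilon$ holomorphic steps.

Let $Q=\{|\operatorname{Re}z|\le\sqrt2,\ |\operatorname{Im}z|\le1\}$, and put

$$T(z)=i\sqrt2\,z-is,\qquad s=\operatorname{sign}\operatorname{Re}z .$$

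The map $T$ sends each half of $Q$ onto $Q$, up to boundaries. It therefore preserves area, and $|T'|=\sqrt2$.

On $\Omega_0=\{|z|<2,\ |w|<1\}$ define five holomorphic maps, using principal roots:

$$F_1=\big(z,\tfrac12(3+iz)^{-1/2}\big),\qquad F_2=(z,w/2),\qquad F_3=\big(z,w(1-w^2)^{-1/2}\big),$$

$$F_4=(z,2w),\qquad F_5=\big(i\sqrt2\,z+2w(3-iz)^{1/2},\,0\big).$$

Let $W_\nu$ be the word that applies, in order, $F_1$ once, $F_2$ $\nu-1$ times, $F_3$ $6\cdot4^\nu$ times, $F_4$ $\nu-1$ times, and $F_5$ once. Its length is at most $7\cdot4^\nu$.

Suppose that $z\in Q$ and $|\operatorname{Re}z|\ge4^{1-\nu}$. Put $q_l=3+iz-l4^{-\nu}$. After $l$ applications of $F_3$ we have $w=2^{-\nu}q_l^{-1/2}$. Indeed, $1-w^2=q_{l+1}/q_l$, and all the $q_l$ have the same nonzero imaginary part $\operatorname{Re}z$. Moreover $|w|^2\le4^{-\nu}/|\operatorname{Re}z|\le1/4$.

The last $q_l$ equals $-(3-iz)$, so at that stage $w=-is\,2^{-\nu}(3-iz)^{-1/2}$. Consequently $W_\nu$ sends $(z,w)$ to $(T(z),0)$, and $|w|\le1/2$ after every step. The same identity holds in a neighborhood of the starting point.

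Choose increasing integers $\nu_j\ge j+1$, for $j\ge1$, and put $k_j=4^{\nu_j-j-1}$. Take them so large that $\eta(t)\le2^{-j-5}$ for $t\ge k_j$. Form an infinite word from $k_1$ copies of $W_{\nu_1}$, then $k_2$ copies of $W_{\nu_2}$, and so on. Since $T$ preserves area, the fraction of $Q$ that ever enters an excluded strip is at most

$$\sum_jk_j4^{1-\nu_j}=\sum_j4^{-j}=\tfrac13 .$$

Let $Q_*$ be the remaining part of $Q$.

A standard symbolic coding makes the system autonomous. Let $\omega_0\omega_1\dots$ be the indices of the maps in the word, and put $\zeta_*=3\sum_{l\ge0}\omega_l100^{-l}$. On the six disjoint sets $\Omega_0\times\{|\zeta-3k|<1\}$, $0\le k\le5$, define

$$f(z,w,\zeta)=\begin{cases}(z,w,\zeta_*),&k=0,\\ \big(F_k(z,w),\,100(\zeta-3k)\big),&1\le k\le5.\end{cases}$$

Start in $Q_*\times\{|w|\le\frac12\}\times\{|\zeta|\le\frac12\}$, a set of positive volume. After one step the orbit executes the word, with $\zeta$ always within $15/99$ of the center of its disc. Hence the orbit is bounded.

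The $j$th block ends at a time $t_j$ satisfying

$$k_j\le t_j\le1+7\sum_{l\le j}4^{l+1}k_l^2\le64\cdot4^jk_j^2 .$$

At that time,

$$\log\|D_{x(0)}x(t_j)\|\ge k_j\log\sqrt2\ge2^{-j-5}\sqrt{t_j}\ge\eta(t_j)\sqrt{t_j}.\qquad∎$$

## Appendix C: Proof of Theorem 4

We adapt Brolin's potential theory [14] and the Manning–Przytycki formula for the Lyapunov exponent [15] to Eq. (2).

Write $f(x)=c_dx^d+\cdots$, $z=x(0)$, and $N_t=\max(1,|x(0)|,\dots,|x(t)|)$. Choose $R\ge1$ such that

$$|g(x)|-A|x|\ge\tfrac12|c_d||x|^d\ge2|x|\qquad(|x|\ge R).$$

By (2) and induction, once $|x(t)|$ exceeds $R$ we have $|x(t)|=N_t$ and $N_{t+1}\ge\frac12|c_d|N_t^d\ge2N_t$ from then on. Thus the set of initial conditions with bounded orbit is the compact set $K$ defined by $P=L=\overline{D(0,R)}$. Theorem 1(c) gives the upper bound on the dimension.

Together with (3), the same estimate gives $|\log N_{t+1}-d\log N_t|\le C$ for all $z$ and $t$. Hence $G=\lim d^{-t}\log N_t$ exists, and

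$$|G-d^{-t}\log N_t|\le Cd^{-t}.\tag{C1}$$

The function $G$ is continuous, nonnegative and subharmonic, and it vanishes on $K$. Off $K$ it is harmonic, being the locally uniform limit of $d^{-t}\log|x(t)|$.

Put $\gamma=(\log|c_d|)/(d-1)$. As a function of $z$, $x(t)$ is a polynomial of degree $d^t$ whose leading coefficient has modulus $e^{(d^t-1)\gamma}$. By (C1), $G(z)-\log|z|\to\gamma$ as $z\to\infty$. Therefore $\mu=\Delta G/2\pi$ is a probability measure on $K$, and

$$G(w)=\gamma+\int\log|z-w|\,d\mu(z).$$

Factor $x'(t)$ over its $d^t-1$ zeros $w_l$. The terms containing $\gamma$ cancel, leaving

$$\int\log|x'(t)|\,d\mu=t\log d+\sum_lG(w_l)\ge t\log d .$$

By (A2) and Lemma 1, $t^{-1}\log|x'(t)|$ is uniformly bounded above on $K$. The reverse Fatou lemma gives $\int\chi\,d\mu\ge\log d$. Hence $\mu\{\chi\ge\log d\}>0$.

Finally, let $z\in K$. By (A1), (A5) and (C1), $G\le Cd^{-t}$ on $D(z,\rho_*\theta^{t+1})$. Since $G(z)=0$, Jensen's formula gives, for small $r$,

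$$\mu(D(z,r))\le\frac1{\log2}\max_{|y-z|=2r}G(y)\le Cr^\sigma,\qquad\sigma=\frac{\log d}{\log(1/\theta)} .$$

By the mass distribution principle, every subset of $K$ of positive $\mu$-measure has dimension at least $\sigma>0$. ∎

## Appendix D: Proof of Theorem 5

We have $|\alpha|\le1$ and $|k-\alpha|\le k-3/4$ for $k\ge1$. Comparing with the positive coefficients $a_j(3/4)$ of order $3/4$ gives

$$\sum_{j\ge2}|a_j|\le\tfrac43\sum_{j\ge2}a_j(3/4)=\tfrac13 .$$

Let $h_0(x)=(x/|x|)^{100}$. By the $C^1$ Weierstrass theorem, there is a polynomial $h$ in $x$ and $\bar x$ with $|h-h_0|\le1/9$ and $\|Dh-Dh_0\|\le1$ on the annulus. Put $f(x)=h(x)+(1-\alpha)x$. With the convention $x(s)=x(0)$ for $s<0$, Eq. (2) becomes

$$x(t+1)=h(x(t))+\sum_{j\ge2}a_jx(t+1-j).$$

If all earlier values lie in the annulus, then

$$x(t+1)=h_0(x(t))(1+\xi),\qquad|\xi|\le\tfrac19+\tfrac59=\tfrac23 .$$

So the orbit stays in the annulus. Note also that $\operatorname{Re}\frac1{1+\xi}\ge\frac35$.

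Let $v(t)$ be the derivative of $x(t)$ in the initial direction $v(0)=ix(0)$, and put $\omega(t)=\operatorname{Im}(v(t)/x(t))$. We show by induction that $\max_{s\le t}|v(s)|\le2\omega(t)$. This holds at $t=0$, where $\omega(0)=1$. If it holds at time $t$, then

$$v(t+1)=100i\,h_0(x(t))\,\omega(t)+e_t,\qquad|e_t|\le\tfrac83\omega(t).$$

Since $|x(t+1)|\ge1/3$, it follows that

$$\omega(t+1)\ge(60-8)\,\omega(t),\qquad|v(t+1)|\le104\,\omega(t)\le2\omega(t+1).$$

This closes the induction. Hence $|v(t)|\ge\omega(t)/3\ge52^t/3$. ∎
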